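\documentclass[12pt, leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\Div}{div}

\title[Dimension drop by an explicit barrier]{Dimension drop for a
divergence-free drift in the upper half-space by an explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the dimension drop theorem of
Mayboroda and Pacati for the operator
\[
L=-\Delta+\B\cdot\nabla
\]
in the upper half-space, where $\B$ is a lacunary divergence-free drift
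bounded by $\epsilon$ over the distance to the boundary. Harmonic measure
is estimated by comparison with one explicit supersolution. No Harnack
inequality, boundary regularity theory, or iteration over scales is needed.
The proof covers every $\epsilon>0$ and every real frequency ratio
$q\ge32$, and gives an explicit bound for the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns a recent example, due to Mayboroda and Pacati
\cite{MayP26}, of a small divergence-free drift whose harmonic measure is
carried by a set of less than full dimension. We show that their dimension
drop theorem follows from a pointwise computation and the classical maximum
principle.

Let $\Omega=\R^3_+=\{(x,y,z):z>0\}$ and $\epsilon>0$. We consider
\begin{equation}\label{eqn:operator}
L:=-\Delta+\B\cdot\nabla,
\end{equation}
where the drift satisfies
\begin{equation}\label{eqn:assumption}
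\B\in C^\infty(\Omega;\R^3),\qquad \Div\B=0,\qquad |\B|\le\frac{\epsilon}{z}.
\end{equation}

Drifts of size $1/z$ preserve absolute continuity when they also satisfy a
Carleson measure condition, essentially that $z|\B|^2\,dX$ be a Carleson
measure. In \cite{HofL01}, Hofmann and Lewis proved this in Lipschitz domains
(see also \cite{KenP01}), and in \cite{Hof25}, Hofmann treated one-sided
chord-arc domains. In the opposite direction, singular harmonic measures for
divergence form operators without drift go back to \cite{ModM80} and
\cite{CafFK81}. In \cite{Wu96}, Wu obtained a dimension drop in a half-space
for an operator in nondivergence form.

In \cite[Theorem 9.4]{MayP26}, Mayboroda and Pacati proved that
\eqref{eqn:assumption} cannot take the place of the Carleson condition,
however small $\epsilon$ is. Their drift is
\begin{equation}\label{eqn:field}
\B:=-\nabla\Phi,\qquad
\Phi(x,y,z):=\epsilon\sum_{j=0}^\infty e^{-q^jz}\cos(q^jx),
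\end{equation}
with $q$ large. For some $\gamma=\gamma(\epsilon)>0$, they showed that
harmonic measure is carried by
\begin{equation}\label{eqn:carrier}
F:=\Bigl\{(x,y):\liminf_{m\to\infty}\frac{S_m(x)}{m}\ge\gamma\Bigr\},
\qquad S_m(x):=\sum_{0\le j<m}\cos(q^jx),
\end{equation}
and that $\dimH F\le 2-\gamma^2/(32\log q)$.

The difficulty is to prove that $\{S_m\le\gamma m\}\times\R$ has
exponentially small harmonic measure. In \cite{MayP26}, this takes four
steps. First, De Giorgi--Nash--Moser theory for $L$ is developed up to the
boundary. Second, harmonic measure is factored through the harmonic measures
of the half-spaces $\{z>q^{-m}\}$. Third, the average of the supersolution
$e^{-\Phi/2}$ is shown to contract from each level to the next, and this is
iterated. Fourth, the resulting bound is moved from height $q^{-m}$ to the
boundary, using the horizontal oscillation of $\Phi$ and the boundary
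H\"older estimate.

We replace all four steps by a comparison with the function
\begin{equation}\label{eqn:intro:barrier}
W_r=\Bigl(\sqrt{\frac{z}{z+r}}\;e^{\kappa N(z)-\Phi}\Bigr)^{\theta},
\qquad r=q^{-m}.
\end{equation}
Here $\kappa$ and $\theta$ are explicit constants, and $N(z)$ is a smoothed
count of the scales $q^{-j}$ lying above $z$. The function $N$ varies only
where $|\B|$ is comparable to $\epsilon/z$, and there the strict
supersolution property of $e^{-\theta\Phi}$ pays for it. This builds the gain
from all $m$ scales into one function. The square root and the power $\theta$
make $LW_r$ so large in the layer $\{z\le r\}$ that it dominates $|Lf|$, for
a crude cutoff $f$ of the set to be estimated. Then $f$ plus a small multiple
of $W_r$ is a supersolution in all of $\Omega$, and we never need to know how
solutions attain their boundary values. The same barrier shows that harmonic
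measure has total mass one.

The drift, the set $F$, the elementary size estimates, the use of a negative
exponential of $\Phi$, and the final Borel--Cantelli and covering scheme all
come from \cite{MayP26}. Supersolutions with $LW\ge cW/z^2$ are strong
barriers in the sense of Ancona \cite{Anc86}. Our moment bound for $S_m$ is
the argument of Azuma \cite[Lemma 1]{Azu67}, combined with the standard use
of a Fej\'er kernel for noninteger frequencies. What is new is the
barrier~\eqref{eqn:intro:barrier} and the one-step comparison. The paper
\cite{MayP26} also develops a general elliptic theory in one-sided chord-arc
domains, which we neither use nor reprove.

\section{Outline of the paper}

Section~\ref{sec:3} fixes notation and lists the textbook facts on which the
proof rests. In Section~\ref{sec:4}, we obtain harmonic measure, together
with a comparison inequality, by exhausting $\Omega$ with balls. In
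Section~\ref{sec:5}, we state and prove the dimension drop,
Theorem~\ref{thm:drop}. The central computation is Lemma~\ref{lem:barrier}.

\section{Notation and preliminaries}\label{sec:3}

Our conventions are these.
\begin{itemize}
\item Points of $\Omega$ are written $X=(x,y,z)$, and $\partial\Omega$ is
identified with $\R^2$.
\item The letters $c$ and $C$ stand for positive constants depending at most
on $\epsilon$.
\item For $m\in\Z$ we write $m_+=\max\{m,0\}$. If $m\le0$, then $S_m=0$.
\item We fix a nonincreasing $\chi\in C^\infty(\R)$ with
\[
\chi=1\text{ on }(-\infty,\tfrac12],\qquad
\chi=0\text{ on }[1,\infty),\qquad |\chi'|,|\chi''|\le20.
\]
One obtains it by mollifying a $C^1$ step made of two parabolic arcs with
second derivatives $\mp20$, each of width $20^{-1/2}<1/4$.
\end{itemize}

We use three classical properties of $L$ when $\B$ is smooth in $\Omega$; see
\cite[Theorems 6.14 and 3.1, Corollary 8.11]{GilT01}. Let $U$ be a ball with
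$\overline U\subset\Omega$. The equation $Lu=0$ in $U$, with smooth boundary
data, has a solution in $C^2(\overline U)$. If $u\in C^2(\overline U)$ and
$Lu\le0$, then $u$ attains its maximum on $\partial U$. Weak solutions of
$Lu=0$ in $\Omega$ are smooth.

\begin{defn}
The space $Y^{1,2}_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in
the norm $\|\nabla v\|_2$. Equivalently, it consists of the functions
$v\in L^6(\Omega)$ with $\nabla v\in L^2(\Omega)$ and zero trace.
\end{defn}

Assume~\eqref{eqn:assumption}, and put
$\alpha(u,v):=\int_\Omega\bigl(\nabla u\cdot\nabla v+v\,\B\cdot\nabla u\bigr)$.
For $\nabla u\in L^2(\Omega)$ and $v\in Y^{1,2}_0(\Omega)$,
\begin{equation}\label{eqn:form}
|\alpha(u,v)|\le(1+2\epsilon)\|\nabla u\|_2\|\nabla v\|_2,
\qquad \alpha(v,v)=\|\nabla v\|_2^2.
\end{equation}
The bound follows from Hardy's inequality $\|v/z\|_2\le2\|\nabla v\|_2$. The
identity holds on $C_c^\infty(\Omega)$ because $\Div\B=0$, and extends by
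density. Hence, for $\varphi\in C_c^\infty(\R^3)$, the Lax--Milgram theorem
gives a unique weak solution $u_\varphi\in\varphi+Y^{1,2}_0(\Omega)$ of
$Lu=0$. It is a linear function of $\varphi|_{\R^2}$.

\begin{defn}\label{defn:hm}
The harmonic measure of $L$ with pole $X\in\Omega$ is the Radon measure
$\omega^X$ on $\R^2$ such that $\int\varphi\,d\omega^X=u_\varphi(X)$ for all
$\varphi\in C_c^\infty(\R^3)$.
\end{defn}

\begin{rmk}
At most one measure has this property, so $\omega^X$ is the measure considered
in \cite[Section 6]{MayP26}. We prove its existence below.
\end{rmk}

\section{Harmonic measure}\label{sec:4}

The next lemma is the only information about $\omega^X$ that we need.

\begin{lem}\label{lem:comparison}
Let $\B$ satisfy~\eqref{eqn:assumption}, and let $X\in\Omega$. Then
$\omega^X$ exists and $\omega^X(\R^2)\le1$. Suppose that
$f\in C^\infty(\R^3)$ and $W\in C^2(\Omega)$ are nonnegative and satisfy
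$|Lf|\le LW$ in $\Omega$. Then
\begin{equation}\label{eqn:upper}
\int f\,d\omega^X\le f(X)+W(X).
\end{equation}
If $f$ also has compact support, then
\begin{equation}\label{eqn:lower}
\int f\,d\omega^X\ge f(X)-W(X).
\end{equation}
\end{lem}

\begin{proof}
We claim that, for $\varphi\in C_c^\infty(\R^3)$ and $b\in C^2(\Omega)$,
\begin{equation}\label{eqn:claim}
Lb\ge0\text{ and }\varphi\le b\text{ in }\Omega
\quad\Longrightarrow\quad u_\varphi\le b\text{ in }\Omega.
\end{equation}
Write $\Omega$ as an increasing union of balls $U_k$ with
$\overline{U_k}\subset\Omega$. Let $u_k$ be the continuous function that
solves $Lu_k=0$ in $U_k$ and equals $\varphi$ outside $U_k$. By the maximum
principle, $u_k\le b$ in $\Omega$. The function
$v_k:=u_k-\varphi\in W^{1,2}_0(U_k)$ satisfies $\alpha(\varphi+v_k,v_k)=0$,
so \eqref{eqn:form} gives
$\|\nabla v_k\|_2\le(1+2\epsilon)\|\nabla\varphi\|_2$. Let $v$ be a weak
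subsequential limit of $v_k$ in $Y^{1,2}_0(\Omega)$. Then $\varphi+v$ is a
weak solution in $\Omega$, and therefore equals $u_\varphi$. The inequality
$u_k\le b$ passes to the weak limit, which proves~\eqref{eqn:claim}.

Let $h\in C_c^\infty(\R^2)$ with $0\le h\le1$, and let
$\varphi=h(x,y)\chi(z)$. Applying \eqref{eqn:claim} to the pairs
$(\varphi,1)$ and $(-\varphi,0)$, we find $0\le u_\varphi\le1$. The Riesz
representation theorem now provides $\omega^X$, with mass at most one. For
\eqref{eqn:upper}, apply \eqref{eqn:claim} to the pair
$\bigl(f\chi(|\cdot|/R),\,f+W\bigr)$ and let $R\to\infty$, using monotone
convergence. For \eqref{eqn:lower}, apply it to $(-f,\,W-f)$.
\end{proof}

\section{Dimension drop in the upper half-space}\label{sec:5}

The following statement contains \cite[Theorem 9.4]{MayP26}, with $q_0=32$.

\begin{thm}\label{thm:drop}
Let $\epsilon>0$, set $\gamma:=\min\{\epsilon,1\}/2500$, and let $q\ge32$ be
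a real number. Let $\B$ and $F$ be given by \eqref{eqn:field} and
\eqref{eqn:carrier}. Then $\B$ satisfies~\eqref{eqn:assumption} and, for
every $X\in\Omega$,
\[
\omega^X(F)=\omega^X(\R^2)=1,\qquad
\dimH F\le2-\frac{\gamma^2}{2\log q}.
\]
In particular, $\dimH\omega^X<2=\dimH\partial\Omega$.
\end{thm}

We keep these values of $\epsilon$, $\gamma$, and $q$ for the rest of the
section. The first lemma is a variant of \cite[Lemma 9.10]{MayP26}.

\begin{lem}\label{lem:size}
The drift $\B$ satisfies~\eqref{eqn:assumption}, and
\begin{equation}\label{eqn:strips}
|\B|\ge\frac{\epsilon}{5z}
\qquad\text{in the strips }\{\tfrac12\le q^kz\le1\},\quad k=0,1,2,\dots
\end{equation}
If $m\in\Z$ and $0<z\le r=q^{-m}$, then
\begin{equation}\label{eqn:potential}
\Phi(x,y,z)\le\epsilon S_m(x)+2\epsilon+\epsilon\log(r/z).
\end{equation}
\end{lem}

\begin{proof}
The series for $\Phi$ has harmonic terms and converges locally uniformly, so
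$\B$ is smooth and divergence-free. Moreover,
\[
\frac{z}{\epsilon}\,\B=\sum_{j\ge0}\psi(q^jz)\,
\bigl(\sin(q^jx),0,\cos(q^jx)\bigr),
\]
where $\psi(t):=te^{-t}\le\min\{t,t^{-1},e^{-1}\}$. If $k\in\Z$ and $t=q^kz$,
the terms with $j\ne k$ have total length at most $(t+t^{-1})/(q-1)$.
Choosing $k$ with $q^{-1/2}\le t\le q^{1/2}$, we get
$z|\B|/\epsilon\le e^{-1}+2\sqrt q/(q-1)<1$. If instead $k\ge0$ and
$\frac12\le t\le1$, we get
$z|\B|/\epsilon\ge\psi(\frac12)-\frac{5}{62}>\frac15$.

Since $1-e^{-t}\le t$ and $e^{-t}\le t^{-1}$,
\[
|\Phi(x,y,r)-\epsilon S_m(x)|
\le\epsilon\sum_{j<m}q^{j-m}+\epsilon\sum_{j\ge m}q^{m-j}\le2\epsilon.
\]
Integrating $|\partial_z\Phi|\le\epsilon/z$ between the heights $z$ and $r$
gives~\eqref{eqn:potential}.
\end{proof}

We now define the barrier. Set
\[
\kappa:=2\epsilon\gamma,\qquad \theta:=\frac1{2+\epsilon},\qquad
N(z):=\sum_{j\ge0}\chi(q^jz).
\]
The sum is locally finite for $z>0$. For $r>0$, let
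\[
W_r:=e^{\theta(g-\Phi)},\qquad
g(z):=\kappa N(z)+\frac12\log\frac{z}{z+r}.
\]
For each fixed $X\in\Omega$, it is immediate that
\begin{equation}\label{eqn:pole}
\sup_{r>0}W_r(X)<\infty,\qquad \lim_{r\to\infty}W_r(X)=0.
\end{equation}

\begin{lem}\label{lem:barrier}
Let $m\in\Z$ and $r=q^{-m}$. Then $LW_r\ge0$ in $\Omega$, and
\begin{equation}\label{eqn:barrier}
LW_r\ge\frac{c}{rz}\,e^{\theta\epsilon(2\gamma m_+-S_m(x))}
\qquad\text{for }0<z\le r.
\end{equation}
\end{lem}

\begin{proof}
Let $V:=\nabla(g-\Phi)=\B+(0,0,g')$. Since $\Delta\Phi=0$ and
$\theta\le\frac12$,
\[
\frac{LW_r}{\theta W_r}=-g''-\theta|V|^2+\B\cdot V
\ge-g''-\frac12(g')^2+\frac12|\B|^2.
\]
Put $D:=z^{-2}-(z+r)^{-2}>0$. Then $g''=\kappa N''-D/2$, and
\[
\frac12(g')^2\le(\kappa N')^2+\frac14\Bigl(\frac1z-\frac1{z+r}\Bigr)^2
\le(\kappa N')^2+\frac D4.
\]
Consequently,
\begin{equation}\label{eqn:key}
\frac{LW_r}{\theta W_r}\ge\frac D4
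+\Bigl[\frac12|\B|^2-\kappa N''-(\kappa N')^2\Bigr].
\end{equation}
The bracket is nonnegative. Indeed, outside the strips in~\eqref{eqn:strips}
we have $N'=N''=0$. In each strip only one term of $N$ varies, so
$|N'|\le20/z$ and $|N''|\le20/z^2$. As
$\kappa=\min\{\epsilon^2,\epsilon\}/1250$, it follows that, in the strips,
\[
\kappa N''+(\kappa N')^2\le\frac{20\kappa+400\kappa^2}{z^2}
\le\frac{\epsilon^2}{50z^2}\le\frac12|\B|^2.
\]
Thus $LW_r\ge\theta DW_r/4>0$ in $\Omega$.

Now let $z\le r$. Then $D\ge3/(4z^2)$, $z/(z+r)\ge z/(2r)$, and
$N(z)\ge m_+$. Together with~\eqref{eqn:potential}, these bounds give
\[
LW_r\ge\frac{c}{z^2}\Bigl(\frac zr\Bigr)^{\theta(\epsilon+1/2)}
e^{\theta(\kappa m_+-\epsilon S_m(x))}.
\]
This implies~\eqref{eqn:barrier}, because $\theta(\epsilon+\frac12)\le1$.
\end{proof}

A cutoff $f$ at scale $r$ satisfies $|Lf|\le C/(rz)$, which is the size that
\eqref{eqn:barrier} absorbs. Taking $r$ small will locate the harmonic
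measure, and taking $r$ large will give its total mass.

\begin{lem}\label{lem:concentration}
For every $X\in\Omega$, we have $\omega^X(F)=\omega^X(\R^2)=1$.
\end{lem}

\begin{proof}
Let $m\ge1$ and $r=q^{-m}$, and set
\[
f(x,y,z):=\chi\bigl(S_m(x)-\gamma m\bigr)\,\chi(z/r).
\]
Since $|S_m'|\le r^{-1}$ and $|S_m''|\le r^{-2}$, we have $|\nabla f|\le C/r$
and $|\Delta f|\le C/r^2$. At points of $\Omega$ in the support of $f$ we
have $z\le r$, hence $|Lf|\le C/(rz)$, and also $S_m\le\gamma m+1$. By
Lemma~\ref{lem:barrier},
\[
|Lf|\le Ce^{-\theta\epsilon\gamma m}LW_r\qquad\text{in }\Omega.
\]
On the boundary, $f=1$ wherever $S_m\le\gamma m$. For large $m$ we have
$f(X)=0$, and \eqref{eqn:upper} gives
\begin{equation}\label{eqn:decay}
\omega^X\bigl(\{S_m\le\gamma m\}\times\R\bigr)
\le Ce^{-\theta\epsilon\gamma m}\,W_r(X).
\end{equation}
By~\eqref{eqn:pole}, the right-hand side is summable in $m$. By the
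Borel--Cantelli lemma, $\omega^X$-almost every point satisfies
$S_m>\gamma m$ for all large $m$, and so lies in $F$.

Next let $m\le0$ and $r=q^{-m}$, and set $f:=\chi(|\cdot|/r)$. Again $f$
vanishes for $z\ge r$ and $|Lf|\le C/(rz)$. Since $m_+=0$ and $S_m=0$,
Lemma~\ref{lem:barrier} gives $|Lf|\le C\,LW_r$ in $\Omega$. By
\eqref{eqn:lower} and~\eqref{eqn:pole},
\[
1\ge\omega^X(\R^2)\ge f(X)-CW_r(X)\longrightarrow1
\qquad\text{as }m\to-\infty.\qedhere
\]
\end{proof}

It remains to bound the dimension of $F$. This step does not involve $L$.

\begin{lem}\label{lem:dimension}
We have $\dimH F\le2-\gamma^2/(2\log q)$.
\end{lem}

\begin{proof}
Fix $0<t<\gamma$ and a unit square $Q=[a,a+1]\times[a',a'+1]$. By convexity,
$e^{t\tau}\le\cosh t+\tau\sinh t$ for $|\tau|\le1$. Therefore
\[
e^{tS_m(x)}\le P(x):=\prod_{0\le j<m}\bigl(\cosh t+\sinh t\,\cos(q^jx)\bigr).
\]
When expanded, $P$ is $(\cosh t)^m$ plus a linear combination of exponentials
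$e^{i\xi x}$, where $\xi=\sum_j\sigma_jq^j$ and the
$\sigma_j\in\{-1,0,1\}$ are not all zero. Since $q\ge2$, every such $\xi$ has
$|\xi|\ge1$. The Fej\'er kernel $K(x)=4x^{-2}\sin^2(x/2)$ has integral
$2\pi$, is at least $\frac12$ on $[0,1]$, and has Fourier transform vanishing
for $|\xi|\ge1$. Hence
\begin{equation}\label{eqn:moment}
\int_Qe^{tS_m}\le2\int_\R K(x-a)P(x)\,dx
=4\pi(\cosh t)^m\le4\pi e^{mt^2/2}.
\end{equation}

For $m\ge1$, divide $Q$ into squares of side $1/\lceil q^m\rceil$, and let
$\mathcal Q_m$ consist of those that meet $\{S_m\ge tm\}\times\R$. Since
$|S_m'|\le q^m$, we have $S_m\ge tm-1$ on each of them. So \eqref{eqn:moment}
gives $\#\mathcal Q_m\le Cq^{2m}e^{-mt^2/2}$. For every $k$, the squares in
$\bigcup_{m\ge k}\mathcal Q_m$ cover $F\cap Q$. Thus, whenever
$2-t^2/(2\log q)<s\le2$,
\[
\mathcal H^s(F\cap Q)
\le C\lim_{k\to\infty}\sum_{m\ge k}q^{(2-s)m}e^{-mt^2/2}=0.
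\]
Countably many unit squares cover $\R^2$, so $\dimH F\le2-t^2/(2\log q)$. Now
let $t\uparrow\gamma$.
\end{proof}

Lemmas~\ref{lem:size}, \ref{lem:concentration}, and~\ref{lem:dimension}
together prove Theorem~\ref{thm:drop}.

\begin{rmk}
The variable $y$ plays no role in the barrier, and Hardy's inequality alone
makes the completion $Y^{1,2}_0$ a space of functions. The same proof
therefore applies in $\R^n_+$ for every $n\ge2$, with $y\in\R^{n-2}$, and
gives $\dimH F\le n-1-\gamma^2/(2\log q)$. This includes the half-plane,
which is mentioned but not carried out in \cite{MayP26}.
\end{rmk}

\section*{Disclosure of AI assistance}

This note, including its proofs, was written by an AI system.

\end{document}
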